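\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{definition*}{Definition}

\keywords{Cops and robbers, Induced minors, Even-hole-free graphs}

\begin{document}

\title{Bounded cop number when forbidding even holes or a biclique induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreae (1986) bounded the cop number of connected graphs with a forbidden minor. We prove a version of this theorem for induced minors, under a condition on the common neighbours of anticomplete connected sets. It follows that the cop number of connected even-hole-free graphs is bounded by an absolute constant. It also follows that the cop number of connected graphs with no $K_{t,t}$ induced minor is bounded in terms of $t$, which settles the biclique case of a conjecture of Filtser, Karol, Le and Lehner. Finally, we prove a conjecture of Clow for capture at distance one, and for the classical game in classes that omit a biclique or have bounded VC-dimension.
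\end{abstract}

\maketitle

\section{Introduction}

In the game of cops and robbers \cite{NW,Qu,AF}, some cops and one robber stand on the vertices of a connected graph $G$. The cops choose their starting vertices, and then the robber chooses his. The two sides then alternate, the cops going first. On a turn, each piece of the side to play either stays where it is or crosses one edge. The cops win if one of them ever shares a vertex with the robber, and the \emph{cop number} $c(G)$ is the least number of cops that can force a win. We write $c_1(G)$ for the corresponding number when it suffices for a cop to come within distance one of the robber. Clearly $c_1(G)\le c(G)$.

Aigner and Fromme \cite{AF} showed that three cops suffice on planar graphs. Andreae extended this to all proper minor-closed classes.

\begin{thm}[\cite{An}]\label{thm:andreae}
For every graph $H$, the connected $H$-minor-free graphs have bounded cop number.
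\end{thm}

In Andreae's proof the cops confine the robber to a shrinking territory, and the paths they guard form a partial model of $H$. The model can never be completed, so the robber is caught. Kenter, Meger and Turcotte \cite{KMT} sharpened the bound by recasting this argument in terms of game states and by redistributing the guard duties among the cops. Their framework is our starting point.

Much less is known for classes defined by induced substructures. Forbidding a single induced subgraph bounds the cop number exactly when that graph is a disjoint union of paths \cite{JKT}. String graphs have bounded cop number \cite{GGJKK}, and so do graphs with no long hole \cite{JKT,Si}. Here a \emph{hole} is an induced cycle of length at least four. For graphs with no hole of even length, two cops suffice if claws are also forbidden \cite{JM}. In general, even-hole-free graphs have balanced separators dominated by boundedly many vertices \cite{CGHLS}, so $O(\log n)$ cops suffice on $n$ vertices. We know of no better earlier bound.

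A graph $H$ is an \emph{induced minor} of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. Filtser, Karol, Le and Lehner \cite{FKLL} recently adapted Andreae's decomposition to induced minors, and deduced that $O(|V(H)|\sqrt{n\log n})$ cops suffice when $H$ is excluded. They observed that the pieces of their decomposition cannot easily be guarded, and left the following open.

\begin{conj}[\cite{FKLL}]\label{conj:fkll}
For every graph $H$, the parameter $c_1$ is bounded on connected $H$-induced-minor-free graphs.
\end{conj}

A related conjecture was made by Clow.

\begin{conj}[\cite{Cl}]\label{conj:clow}
Let $\mathcal G$ be a hereditary class. Suppose that, for every $t$, the members of $\mathcal G$ with no induced $K_t$ or $K_{t,t}$ have bounded treewidth. Then the connected members of $\mathcal G$ have bounded cop number.
\end{conj}

Our main result, Theorem~\ref{thm:main}, bounds the cop number of $H$-induced-minor-free graphs under one further hypothesis, which we define in Section~\ref{sec:main}. It has the following consequences.

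\begin{itemize}
\item The cop number of connected even-hole-free graphs is bounded by an absolute constant (Corollary~\ref{cor:ehf}).
\item Connected $K_{t,t}$-induced-minor-free graphs have cop number $t^{O(t)}$ (Corollary~\ref{cor:biclique}). This proves Conjecture~\ref{conj:fkll} for all complete bipartite graphs $H$, even for the classical game, and it implies Theorem~\ref{thm:andreae}.
\item For every $H$, the cop number is bounded on connected $H$-induced-minor-free graphs that are theta-free, or that exclude a fixed induced star (Corollary~\ref{cor:theta}).
\item Conjecture~\ref{conj:clow} holds for $c_1$. It holds as stated for classes that omit some biclique or have bounded VC-dimension (Corollary~\ref{cor:clow}).
\end{itemize}

We do not prove either conjecture in full generality. Section~\ref{sec:future} describes the cases that remain.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:guard} gives the guarding strategies we need. The main result is stated and proved in Section~\ref{sec:main}, and its consequences are derived in Section~\ref{sec:app}.

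\section{Notation}\label{sec:notation}

Graphs are finite and simple, and $[i]=\{1,\dots,i\}$, with $[0]=\emptyset$. For $S\subseteq V(G)$, we let $N[S]$ be the set of vertices that lie in $S$ or have a neighbour in $S$, and we put $N(S)=N[S]\setminus S$. The vertices of $N(S)$ are the \emph{attachments} of $S$. A set $S$ is \emph{connected} if it is non-empty and $G[S]$ is connected. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. We identify paths and components with their vertex sets.

A \emph{model} of a graph $F$ in $G$ is a family $(B_v)_{v\in V(F)}$ of pairwise disjoint connected sets, called \emph{branch sets}, such that for distinct $u,v$ some edge joins $B_u$ to $B_v$ if and only if $uv\in E(F)$. Thus $F$ is an induced minor of $G$ exactly when it has a model in $G$. We write $\dot F$ for the graph obtained from $F$ by subdividing every edge once.

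A \emph{geodesic} of a graph is a shortest path between two of its vertices. A single vertex counts as a geodesic. Any vertex of a graph has at most three neighbours on any geodesic of that graph.

We treat the two games together. Throughout, $\rho\in\{0,1\}$, and the robber is \emph{captured} when a cop is within distance $\rho$ of him. We put $c_0=c$.

\section{Guarding neighbourhoods of paths}\label{sec:guard}

Let $R,Y\subseteq V(G)$. A set of cops \emph{guards $Y$ against $R$} if it follows a strategy, depending only on the robber's moves, with the following property. If the robber ends a turn in $Y$, and all his earlier positions since the guarding began were in $R$, then he is captured on the cops' next turn. Such cops also guard every subset of $Y$ against every subset of $R$.

A cop who waits on a vertex $z$ guards all vertices within distance $\rho+1$ of $z$ against $V(G)$. The other strategy we need is due to Chiniforooshan \cite{Ch}; see also \cite{GGJKK}. We include the proof because it matters exactly which vertices are guarded.

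\begin{lem}\label{lem:guard}
Let $G$ be connected, let $R\subseteq V(G)$ be connected, and let $P$ be a geodesic of $G[R]$. If the robber stays in $R$, then after finitely many turns five cops can guard $N[P]\cap R$ against $R$.
\end{lem}

\begin{proof}
Write $P=p_0\dots p_\ell$, and put $p_j=p_0$ for $j<0$ and $p_j=p_\ell$ for $j>\ell$. For $r\in R$ let
\[
f(r)=\min\{\ell,\operatorname{dist}_{G[R]}(p_0,r)\}.
\]
A move of the robber within $R$ changes $f$ by at most one.

The five cops stand on $p_{x-2},\dots,p_{x+2}$ for some $x\in\{0,\dots,\ell\}$, and they can change $x$ by one in a turn. They first walk to the position $x=0$. They then increase $x$ on each turn until $x$ equals the value of $f$ at the robber's vertex. This happens within $\ell+1$ turns, and afterwards they can restore the equality on every turn.

Suppose that the robber now moves from $r\in R$ to $r'\in N[p_j]\cap R$, where $0\le j\le\ell$. Then $\operatorname{dist}_{G[R]}(r,p_j)\le2$ and $f(p_j)=j$, so $|x-j|\le 2$. Hence a cop stands on $p_j$, and this cop captures the robber.
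\end{proof}

The lemma says nothing about neighbours of $P$ outside $R$. Such a vertex may be adjacent to two vertices that are far apart in $G[R]$, and then the five cops can be in the wrong place. This is the main obstacle in the next section.

\section{Main result}\label{sec:main}

The hypothesis of our theorem says that the attachments shared by several anticomplete connected sets can be guarded by a few stationary cops.

\begin{definition}\label{def:tame}
Let $m,d\ge1$. A graph $G$ is \emph{$(m,d,\rho)$-tame} if, for all pairwise anticomplete connected sets $D_1,\dots,D_m\subseteq V(G)$, there is a set $Z\subseteq V(G)$ with $|Z|\le d$ such that every vertex of $N(D_1)\cap\dots\cap N(D_m)$ is within distance $\rho+1$ of $Z$.
\end{definition}

\begin{thm}\label{thm:main}
Let $H$ be a graph on $h\ge 1$ vertices. If $G$ is a connected, $(m,d,\rho)$-tame, $H$-induced-minor-free graph, then
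\[
c_\rho(G)\le (2\,h!\,m^h+3)\,(d\,h^m+6mh^2).
\]
\end{thm}

We use the sunflower lemma of Erd\H{o}s and Rado \cite{ER} in the following form. Among any $h!\,m^h+1$ distinct sets of size at most $h$, there are $m+1$ whose pairwise intersections are all equal.

The proof has four steps.
\begin{itemize}
\item We define game states. A state lists all the branch sets built so far, including discarded ones, and assigns each attachment of the robber's territory to a team of cops.
\item We order the states and consider one that the cops cannot improve.
\item We show that this state leaves a team available for new work, since otherwise two teams could be replaced by one.
\item We show that the state contains a model of $H$, since otherwise the available team could shrink the territory.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=2\,h!\,m^h+2$ and $q=dh^m+6mh^2$. We play with $k+1$ teams of $q$ cops each. Put $R_0=V(G)$ and $M_0=\emptyset$.

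\begin{definition*}
A \emph{record} of length $i\ge0$ is a sequence $(R_j,C_j,U_j,M_j)_{j\in[i]}$ such that the following hold for every $j\in[i]$, where $B_j=C_j\cup U_j$.
\begin{enumerate}[(1)]
\item\label{r:core} $C_j$ is a connected subset of $R_{j-1}$, and $U_j$ is a set of at most $h$ vertices of $G$.
\item\label{r:terr} $R_j$ is a component of $G[R_{j-1}\setminus N[B_j]]$.
\item\label{r:model} $j\in M_j\subseteq[j]$, and there is an injection $\phi_j:M_j\to V(H)$ such that the sets $B_a$ with $a\in M_j$ form a model of $H[\phi_j(M_j)]$, with $B_a$ the branch set of $\phi_j(a)$.
\item\label{r:dom} Every vertex of $N(R_j)$ has a neighbour in $B_a$ for some $a\in M_j$.
\end{enumerate}
\end{definition*}

By \ref{r:core} and \ref{r:terr}, we have $R_0\supsetneq R_1\supsetneq\dots\supsetneq R_i$, and
\begin{equation}\label{eq:anti}
R_j\text{ is anticomplete to }B_a\text{ whenever }1\le a\le j\le i.
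\end{equation}
In particular, $C_1,\dots,C_i$ are pairwise anticomplete. By \ref{r:model}, the sets $M_j$ have size at most $h$, and they are distinct because $\max M_j=j$.

We sort the attachments of $R_i$ by the time at which they left the territory. For $I\subseteq[i]$, let
\[
X_I=N(R_i)\cap\bigcup_{j\in I}(R_{j-1}\setminus R_j).
\]

\begin{definition*}
A \emph{state} consists of a record of some length $i$ and a partition $\mathcal I$ of $[i]$ into at most $k$ non-empty intervals. The game is \emph{in} this state if the robber is in $R_i$ and each $I\in\mathcal I$ has its own team that guards $X_I$ against $R_i$. The remaining teams are \emph{free}. One state is \emph{smaller} than another if its pair $(|R_i|,|\mathcal I|)$ is lexicographically smaller.
\end{definition*}

The sets $X_I$ with $I\in\mathcal I$ cover $N(R_i)$. So, while the game is in a state, the robber cannot leave $R_i$ without being captured, and the free teams may move as they like.

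Suppose for a contradiction that the robber can avoid capture forever, and let him do so. However the cops are placed, the game starts in the state with $i=0$. The cops force the game into smaller and smaller states for as long as they can. This must stop, so the game reaches a state from which they cannot force a smaller one. Fix this state.

\begin{claim}\label{cl:merge}
$|\mathcal I|<k$.
\end{claim}

\begin{proof}
Suppose that $\mathcal I$ consists of $k$ intervals $I_1<\dots<I_k$, and let $b_e=\max I_e$. There are $h!\,m^h+1$ sets $M_{b_e}$ with $e$ even. By the sunflower lemma there are $t_0<t_1<\dots<t_m$, each of the form $b_e$ with $e$ even, such that the sets $M_{t_0},\dots,M_{t_m}$ have a common pairwise intersection. This intersection lies in $M_{t_0}\subseteq[t_0]$. Hence the sets
\[
J_l=M_{t_l}\setminus[t_0]\qquad(l\in[m])
\]
are pairwise disjoint.

Write $t_0=b_e$ and put $I=I_{e+1}\cup I_{e+2}$. Since $t_1\ge b_{e+2}$, every $j\in I$ satisfies $t_0<j\le t_1$. Let $y\in X_I$. Then $y\in R_{t_0}\setminus R_{t_1}$, and $y$ has a neighbour in $R_i$.

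Fix $l\in[m]$. As $R_i\subseteq R_{t_l}\subseteq R_{t_1}$, we have $y\in N(R_{t_l})$. By \ref{r:dom}, the vertex $y$ has a neighbour in $B_a$ for some $a\in M_{t_l}$. Since $y\in R_{t_0}$, it follows from \eqref{eq:anti} that $a>t_0$. Moreover $y\notin B_a$, again by \eqref{eq:anti}, because $y$ has a neighbour in $R_i$. We have shown that
\begin{equation}\label{eq:many}
\text{for all $y\in X_I$ and $l\in[m]$, there is $a\in J_l$ with $y\in N(B_a)$.}
\end{equation}

For each $(a_1,\dots,a_m)\in J_1\times\dots\times J_m$, the sets $C_{a_1},\dots,C_{a_m}$ are connected and pairwise anticomplete, so Definition~\ref{def:tame} provides a set of at most $d$ vertices. Let $Z$ be the union of all these sets and of all $U_a$ with $a\in J_1\cup\dots\cup J_m$. Then $|Z|\le dh^m+mh^2\le q$.

By \eqref{eq:many}, each $y\in X_I$ either has a neighbour in one of these sets $U_a$, or lies in $N(C_{a_1})\cap\dots\cap N(C_{a_m})$ for one of these tuples. In both cases $y$ is within distance $\rho+1$ of $Z$.

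One of the $k+1$ teams is free, and we send it to occupy $Z$. Once there, it guards $X_I$, and the teams of $I_{e+1}$ and $I_{e+2}$ become free. The record is unchanged and two intervals have been merged into one. So the game is in a smaller state, a contradiction.
\end{proof}

Choose $M\subseteq M_i$ minimal under inclusion such that every vertex of $N(R_i)$ has a neighbour in $B_a$ for some $a\in M$. Such a set exists by \ref{r:dom}, or trivially if $i=0$. By minimality, for each $a\in M$ there is a vertex $u_a\in N(R_i)$ that has a neighbour in $B_a$ and none in $B_{a'}$ for $a'\in M\setminus\{a\}$. We call $u_a$ a \emph{private attachment} of $B_a$. Let $\phi$ be the restriction of $\phi_i$ to $M$, or the empty map if $i=0$.

\begin{claim}\label{cl:extend}
$\phi(M)=V(H)$.
\end{claim}

\begin{proof}
Suppose that $v\in V(H)\setminus\phi(M)$, and let
\[
U=\{u_a: a\in M\text{ and }\phi(a)v\in E(H)\}.
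\]
Then $|U|<h$. Choose $z\in R_i$. For each $u\in U$, choose a geodesic of $G[R_i]$ from $z$ to a neighbour of $u$ in $R_i$. Let $C$ be the union of these geodesics and the one-vertex geodesic $z$. Then $C$ is a connected subset of $R_i$, it is a union of at most $h$ geodesics of $G[R_i]$, and $B=C\cup U$ is connected.

Let $a\in M$. By \eqref{eq:anti}, the set $C$ is anticomplete to $B_a$. Also $U\cap B_a=\emptyset$, since every vertex of $U$ has a neighbour in $R_i$. As the attachments in $U$ are private, an edge joins $B$ to $B_a$ if and only if $\phi(a)v\in E(H)$. Thus adding $B$ to $(B_a)_{a\in M}$ gives a model of $H[\phi(M)\cup\{v\}]$.

Take a free team. We put one of its cops on each vertex of $U$, and assign five to each of the geodesics as in Lemma~\ref{lem:guard}. This uses at most $6h\le q$ cops. After finitely many turns the team guards $N[B]\cap R_i$ against $R_i$. The robber avoids capture, so from his next turn onwards he stays in one component $R_{i+1}$ of $G[R_i\setminus N[B]]$.

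Put $C_{i+1}=C$, $U_{i+1}=U$ and $M_{i+1}=M\cup\{i+1\}$. We have already checked \ref{r:core}--\ref{r:model} for $j=i+1$. To check \ref{r:dom}, let $y\in N(R_{i+1})$.
\begin{itemize}
\item If $y\notin R_i$, then $y\in N(R_i)$, so $y$ has a neighbour in $B_a$ for some $a\in M$. The team that guarded $y$ against $R_i$ still guards it against $R_{i+1}$.
\item If $y\in R_i$, then $y\in N[B]$, because $R_{i+1}$ is a component of $G[R_i\setminus N[B]]$. As $B$ is anticomplete to $R_{i+1}$, we have $y\notin B$, so $y$ has a neighbour in $B$. The new team guards $y$.
\end{itemize}
So we have a record of length $i+1$, and the new team can be assigned to the interval $\{i+1\}$. By Claim~\ref{cl:merge}, the partition $\mathcal I\cup\{\{i+1\}\}$ has at most $k$ intervals. Since $z\in R_i\setminus R_{i+1}$, the game is in a smaller state, a contradiction.
\end{proof}

By Claim~\ref{cl:extend}, the sets $B_a$ with $a\in M$ form a model of $H$. This is impossible, as $G$ is $H$-induced-minor-free. Hence $(k+1)q$ cops capture the robber.
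\end{proof}

\subsection{Key ideas of the proof}

Growing the forbidden graph behind a shrinking territory is Andreae's idea \cite{An}. The use of a minimal state follows \cite{KMT}, and a spare cop who relieves another appears in both papers. A partial induced model whose neighbourhood bounds the territory appears in \cite{FKLL}. Three further points make the argument work here.

\begin{enumerate}[1.]
\item A branch set is discarded as soon as it has no private attachment. Every surviving branch set can then be joined to a new one without creating an unwanted edge. Branch sets are never modified, so their paths remain geodesics of the territory in which they were chosen.

\item Discarding a branch set does not free its cops. Its attachments are adjacent to the rest of the model, but as noted after Lemma~\ref{lem:guard}, the cops on a younger path cannot take them over. In \cite{KMT}, the duty of guarding a boundary vertex is assigned separately from the way the vertex entered the model. We push this separation further: duties are assigned by age, and they outlive the branch sets that created them.

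\item Left alone, these duties would accumulate without bound. However, an attachment is adjacent to the current model at every moment of its life. The sunflower gives a period whose surviving attachments have been adjacent to $m$ disjoint generations of branch sets. Tameness then lets one stationary team guard all of them, however long that period was.
\end{enumerate}

\section{Applications}\label{sec:app}

\subsection{A simplified version of the main result}

An \emph{$(s,m)$-constellation} in $G$ consists of pairwise anticomplete connected sets $D_1,\dots,D_m$ and $s$ pairwise non-adjacent vertices of $N(D_1)\cap\dots\cap N(D_m)$. It is \emph{ample} if these $s$ vertices are pairwise at distance at least three in $G$. The terms are adapted from work of Chudnovsky, Hajebi and Spirkl \cite{CHS}, where the sets $D_l$ are paths.

\begin{cor}\label{cor:const}
Let $s\ge2$ and $m\ge1$, let $H$ be a graph on $h\ge 1$ vertices, and put
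\[
K=(2\,h!\,m^h+3)\big((s-1)h^m+6mh^2\big).
\]
Let $G$ be a connected $H$-induced-minor-free graph.
\begin{enumerate}[(a)]
\item If $G$ has no $(s,m)$-constellation, then $c(G)\le K$.
\item If $G$ has no ample $(s,m)$-constellation, then $c_1(G)\le K$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\rho=0$ in (a) and $\rho=1$ in (b). Given pairwise anticomplete connected sets $D_1,\dots,D_m$, let $Z$ be a maximal subset of $\bigcap_l N(D_l)$ whose vertices are pairwise at distance at least $\rho+2$. Then $|Z|\le s-1$ by hypothesis. By maximality, every vertex of $\bigcap_lN(D_l)$ is within distance $\rho+1$ of $Z$. So $G$ is $(m,s-1,\rho)$-tame, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Complete bipartite graphs}

\begin{cor}\label{cor:biclique}
If $G$ is a connected $K_{t,t}$-induced-minor-free graph $(t\ge2)$, then $c(G)\le t^{O(t)}$.
\end{cor}

\begin{proof}
A $(t,t)$-constellation is a model of $K_{t,t}$. Apply Corollary~\ref{cor:const}(a) with $H=K_{t,t}$ and $s=m=t$.
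\end{proof}

Every complete bipartite graph is an induced subgraph of some $K_{t,t}$, so Conjecture~\ref{conj:fkll} holds for all of them. Since $K_t$ is a minor of $K_{t,t}$, the corollary also implies Theorem~\ref{thm:andreae}, with a much weaker bound.

\subsection{Thetas and stars}

A \emph{theta} is a graph made of two non-adjacent vertices joined by three induced paths with pairwise anticomplete interiors. A graph is \emph{theta-free} if it has no induced theta.

\begin{cor}\label{cor:theta}
Let $H$ be a graph and $t\ge1$. The cop number is bounded on connected $H$-induced-minor-free graphs that are theta-free. It is also bounded on connected $H$-induced-minor-free graphs with no induced $K_{1,t}$.
\end{cor}

\begin{proof}
In a $(2,3)$-constellation, join the two vertices by a shortest path through each of the three sets. This gives an induced theta. In a $(2,t)$-constellation, take either of the two vertices and one of its neighbours in each of the $t$ sets. This gives an induced $K_{1,t}$. In both cases Corollary~\ref{cor:const}(a) applies.
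\end{proof}

The second statement covers all induced-minor-free classes of bounded maximum degree.

\subsection{Even-hole-free graphs}

We need the following standard normalisation.

\begin{lem}\label{lem:single}
If $\dot F$ is an induced minor of $G$, then it has a model in which the branch set of the vertex subdividing $e$ is a single vertex $x_e$, for every $e\in E(F)$.
\end{lem}

\begin{proof}
Let $e=uv$, and let $B_e$ be the branch set of the vertex subdividing $e$. Take a shortest path in $G[B_e]$ from a vertex with a neighbour in $B_u$ to a vertex with a neighbour in $B_v$, and let $x_e$ be its last vertex. The other vertices of the path have no neighbour in $B_v$. Adding them to $B_u$ and replacing $B_e$ by $\{x_e\}$ therefore gives another model of $\dot F$. Repeat for every edge.
\end{proof}

\begin{cor}\label{cor:ehf}
If $G$ is a connected even-hole-free graph, then $c(G)<2\cdot10^{15}$.
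\end{cor}

\begin{proof}
Two of the three paths of a theta have lengths of the same parity, and together they form an even hole. So $G$ is theta-free, and hence has no $(2,3)$-constellation.

Suppose that $\dot K_4$ is an induced minor of $G$, and take a model as in Lemma~\ref{lem:single}. For any two edges $e,e'$ of $K_4$ with a common end $v$, fix a shortest path $Q_{e,e'}$ from $x_e$ to $x_{e'}$ with interior in $B_v$. For each cycle of $K_4$, the paths $Q_{e,e'}$ over its pairs of consecutive edges form a hole of $G$.

There are seven cycles in $K_4$, namely four triangles and three $4$-cycles. Any two edges with a common end lie in exactly one triangle and exactly one $4$-cycle. Hence the lengths of the seven holes have an even sum. They cannot all be odd, which is a contradiction.

So $G$ is $\dot K_4$-induced-minor-free. Corollary~\ref{cor:const}(a), with $h=10$, $s=2$ and $m=3$, gives
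\[
c(G)\le(2\cdot10!\cdot3^{10}+3)\cdot2800<2\cdot10^{15}.\qedhere
\]
\end{proof}

\subsection{Clow's conjecture}

The \emph{VC-dimension} of a graph is that of its family of closed neighbourhoods. This family is isomorphic to its dual, so the same number bounds the dual VC-dimension of each of its subfamilies. We use the following $(p,q)$-theorem of Matou\v{s}ek.

\begin{thm}[\cite{Ma}]\label{thm:pq}
For all integers $p\ge r\ge2$ there is an integer $d$ with the following property. Let $\mathcal F$ be a finite family of non-empty sets with dual VC-dimension less than $r$, such that among any $p$ members of $\mathcal F$ some $r$ have a common element. Then some set of at most $d$ elements meets every member of $\mathcal F$.
\end{thm}

\begin{cor}\label{cor:clow}
Let $\mathcal G$ be a hereditary class. Suppose that, for every $t$, the members of $\mathcal G$ with no induced $K_t$ or $K_{t,t}$ have treewidth at most some integer $w(t)\ge0$. Then the following hold for the connected members of $\mathcal G$.
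\begin{enumerate}[(a)]
\item The parameter $c_1$ is bounded.
\item If $K_{t,t}\notin\mathcal G$ for some $t$, then the cop number is bounded.
\item If $\mathcal G$ has bounded VC-dimension, then the cop number is bounded.
\end{enumerate}
\end{cor}

\begin{proof}
A graph whose vertices of degree greater than $\Delta$ are pairwise non-adjacent contains neither $K_{\Delta+2}$ nor $K_{\Delta+2,\Delta+2}$. So
\begin{equation}\label{eq:sparse}
\text{every such graph in $\mathcal G$ has treewidth at most $w(\Delta+2)$.}
\end{equation}

We first show that $\mathcal G$ excludes an induced minor. Let $F$ be a graph of maximum degree three and treewidth greater than $w(14)$, such as a large wall. Suppose that some $G\in\mathcal G$ has a model of $\dot F$, chosen as in Lemma~\ref{lem:single}. For each $v\in V(F)$, replace $B_v$ by a union of at most three geodesics of $G[B_v]$ that start at a common vertex and contain a neighbour of $x_e$ for every edge $e$ at $v$. This is still a model of $\dot F$. In the subgraph induced by its branch sets, the vertices $x_e$ are pairwise non-adjacent, and every other vertex has degree at most $3\cdot3+3=12$. This subgraph has $F$ as a minor, contrary to \eqref{eq:sparse}. So all members of $\mathcal G$ are $\dot F$-induced-minor-free.

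Next, consider an $(s,\binom s2)$-constellation in some $G\in\mathcal G$, with vertices $y_1,\dots,y_s$ and sets $D_{ab}$ for $1\le a<b\le s$. For all $a<b$, take a shortest path from $y_a$ to $y_b$ with interior in $D_{ab}$. Let $G'\in\mathcal G$ be the subgraph induced by all these paths. It contains a subdivision of $K_s$, so its treewidth is at least $s-1$. Call a vertex of $G'$ \emph{inner} if it is not one of $y_1,\dots,y_s$. Every inner vertex has at most two inner neighbours, and the inner vertices induce a union of paths.

(a) If the constellation is ample, then every inner vertex has degree at most three in $G'$. By \eqref{eq:sparse}, we get $s-1\le w(5)$. So Corollary~\ref{cor:const}(b) applies with $s=w(5)+2$ and $m=\binom s2$.

(b) We may assume that $t\ge4$. A clique of $G'$ has at most two inner vertices and at most one other vertex. So $G'$ has no induced $K_t$ or $K_{t,t}$, and $s-1\le w(t)$. Hence Corollary~\ref{cor:const}(a) applies with $s=w(t)+2$ and $m=\binom s2$.

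(c) Choose $r\ge2$ greater than the VC-dimension of every member of $\mathcal G$. Put $s=w(r+3)+2$, $m=\binom s2$ and $p=rs$, and let $d$ be given by Theorem~\ref{thm:pq}. Let $D_1,\dots,D_m$ be pairwise anticomplete connected sets in some $G\in\mathcal G$, and put $Y=\bigcap_lN(D_l)$.

Suppose that $Y$ contains $p$ vertices no $r$ of whose closed neighbourhoods have a common element. These vertices induce a graph of maximum degree at most $r-2$, so $s$ of them are pairwise non-adjacent. In the resulting graph $G'$, every inner vertex has degree at most $2+(r-1)$. Then \eqref{eq:sparse} gives $s-1\le w(r+3)$, a contradiction.

Theorem~\ref{thm:pq} therefore applies to $\{N[y]:y\in Y\}$, and gives a set of at most $d$ vertices that dominates $Y$. So $G$ is $(m,d,0)$-tame, and Theorem~\ref{thm:main} applies.
\end{proof}

A hereditary class in which treewidth is bounded by a function of the clique number satisfies the hypothesis of Corollary~\ref{cor:clow} and omits some biclique. Every such class therefore has bounded cop number.

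\section{Future directions}\label{sec:future}

By Corollary~\ref{cor:const}(b), a class refuting Conjecture~\ref{conj:fkll} would have to contain arbitrarily large ample constellations. Excluding an induced minor does not rule these out, since they occur in string graphs. The known strategy for string graphs \cite{GGJKK} uses the drawing. It would be interesting to replace it with an argument that uses only the excluded induced minor, as this seems to be the missing step. Conjecture~\ref{conj:clow} remains open for classes that contain all bicliques and have unbounded VC-dimension.

We have not tried to optimise our constants, and we expect the true maximum for even-hole-free graphs to be small. For bicliques, Clow and Zaguia \cite{CZ} constructed graphs whose cop number and clique cover number both equal $t-1$. These graphs have no independent set of size $t$, and hence no $K_{t,t}$ induced minor. Can the bound in Corollary~\ref{cor:biclique} be made polynomial in $t$?

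\end{document}
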